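# Every uniformly continuous quantum Markov semigroup is asymptotically Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every uniformly continuous quantum Markov semigroup there is a conserved observable $K$ such that every trajectory satisfies $\|\dot\rho_t+i[K,\rho_t]\|_1\to0$. No invariant state, recurrence or atomicity is assumed, and the result holds on every von Neumann algebra. Quantitatively, the evolution at times of order $t$ is Hamiltonian up to a mean error $O(1/\log t)$, with constants independent of the dimension, and this rate is optimal. We deduce that ergodicity always implies mixing, with a sharp cubic relation between the two time scales. We also obtain decoherence theorems in norm, on arbitrary von Neumann algebras and for null recurrent semigroups.

## 1. Introduction

Let $M$ be a von Neumann algebra. Let $T_t=e^{tL}$ be a uniformly continuous quantum Markov semigroup (QMS) on $M$: the maps $T_t$ are normal, unital and completely positive, and $L$ is bounded. By the Christensen–Evans theorem [9],
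$$L=\delta_H+D,\qquad \delta_H(x)=i[H,x],\qquad D(x)=\Psi(x)-\tfrac12\big(\Psi(1)x+x\Psi(1)\big),$$
where $H=H^*\in M$ and $\Psi:M\to M$ is completely positive. On $B(\mathsf h)$ this is the GKSL form, with $\Psi(x)=\sum_\ell L_\ell^*xL_\ell$. Fix any such representation and put
$$\gamma=\|\Psi(1)\|,\qquad A_t=\frac1t\int_0^tT_s\,ds,\qquad \omega_t=\omega\circ T_t\quad(\omega\in M_*).$$
If $M=B(\mathsf h)$ and $\omega_t$ has density $\rho_t$, then
$$\|\omega_t\circ(L-\delta_K)\|=\|\dot\rho_t+i[K,\rho_t]\|_1 .$$
The norm of a $*$-preserving map $\Theta$ is always taken on the self-adjoint part of $M$. Thus $\|\Theta\|$ is the supremum of $\|\omega\circ\Theta\|$ over normal states $\omega$.

The *decoherence-free subalgebra* is
$$\mathcal N=\mathcal N(T)=\{x:\ T_t(x^*x)=T_t(x)^*T_t(x),\ \ T_t(xx^*)=T_t(x)T_t(x)^*\ \text{ for all }t\ge0\}.$$
It is a $T$-invariant von Neumann subalgebra, and $T_t(xy)=T_t(x)T_t(y)$ whenever $x$ or $y$ lies in $\mathcal N$. See [10, Section 2], where the proof applies to any $M$.

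### Previous results

The guiding idea of decoherence theory [4] is that dissipation eventually dies out and leaves a unitary evolution. This has been proved under additional hypotheses.

- In finite dimension the structure is completely understood; see Baumgartner and Narnhofer [3] and the review [1].
- On $B(\mathsf h)$, Deschamps, Fagnola, Sasso and Umanità [10] split $L$ into commuting noiseless and noisy parts when $\mathcal N$ is atomic. They proved decoherence when there is also a faithful normal invariant state.
- Carbone and Jenčová [7], and Sasso and Umanità [18], showed that such a state forces $\mathcal N$ to be atomic. The argument of [7] covers all atomic algebras $M$.
- On general $M$, there are sufficient conditions and criteria for decoherence in the weak\* sense [8, 12, 15].
- Fagnola and Girotti [11] proved that an irreducible QMS on $B(\mathsf h)$ relaxes in trace norm, provided it has an invariant density.

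Much less is known without an invariant state. Girotti [13] showed that the fixed points of a recurrent QMS form an algebra, and that $\mathcal N$ need not be atomic. Arveson [2] attached to every normal unital completely positive map an automorphism of an auxiliary algebra which encodes its asymptotics. That construction gives no Hamiltonian on the original system and no rate.

### New results

**Theorem A.** *Let $T$ be any uniformly continuous QMS on any von Neumann algebra. Let $K$ be any weak\* cluster point of $A_t(H)$ as $t\to\infty$. Then $K=K^*$, $\|K\|\le\|H\|$ and $L(K)=0$, and*
$$\lim_{t\to\infty}\|\omega_t\circ(L-\delta_K)\|=0\qquad\text{for every }\omega\in M_*.\tag{1}$$
*Consequently $\|\omega_{t+u}-\omega_t\circ e^{u\delta_K}\|\to0$ as $t\to\infty$, uniformly for $u\ge0$ in bounded sets. Moreover $L=\delta_K$ on $\mathcal N$.*

Cluster points exist by the Banach–Alaoglu theorem. So the late-time motion of every state is generated by the time-averaged energy, even if the state escapes to infinity.

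The next theorem gives a rate which involves neither the dimension nor any relaxation time.

**Theorem B.**

1. *For $t>1$ let $K_t=\frac1{\log t}\int_1^tT_u(H)\frac{du}u$. For every normal state $\omega$,*
$$\frac1t\int_t^{2t}\|\omega_s\circ(L-\delta_{K_t})\|\,ds\le\frac{14\Delta+\sqrt\gamma}{\log t},\qquad \Delta^2:=\frac1{3t}\int_0^{3t}\omega_r(H^2)\,dr\le\|H\|^2 .$$
2. *This rate is optimal. There is $c_1>0$ with the following property. For every large $t$ there are a QMS on a matrix algebra and an initial state with $\gamma\le1$ and $\Delta\le1$, and a self-adjoint unitary $z$ commuting with every $\rho_s$, such that*
$$\frac1t\int_t^{2t}\big|\operatorname{tr}(\dot\rho_s z)\big|\,ds\ge\frac{c_1}{\log t}.$$

In part 2 we have $|\operatorname{tr}(\dot\rho_sz)|\le\|\dot\rho_s+i[k,\rho_s]\|_1$ for every $k=k^*$. The rate therefore cannot be improved even by Hamiltonians of arbitrary size that depend on the time and the state. For classical Markov chains the corresponding rate is $t^{-1/2}$; see (5) below.

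**Theorem C.**

1. *$\ker L=\mathbb C1$ if and only if $\|\varphi_t-\psi_t\|\to0$ for all normal states $\varphi,\psi$.*
2. *Suppose $A_t$ converges in norm to a map $P$, as it always does in finite dimension. Then the averaging time $\tau=\sup_t t\|A_t-P\|$ is finite, and with $K=P(H)$,*
$$\|T_t(L-\delta_K)\|\le\frac{8\|H\|\sqrt\tau+\sqrt\gamma}{\sqrt t}.$$
*If also $\ker L=\mathbb C1$, the mixing time $t_{\rm mix}=\min\{t:\|T_t-P\|\le\frac12\}$ satisfies*
$$\tau/3\le t_{\rm mix}\le 8\gamma\tau^2+128\|H\|^2\tau^3 .$$
3. *The exponent $3$ is optimal. For every $d\ge2$ there is a QMS on $M_d(\mathbb C)$ with $\ker L=\mathbb C1$, $\|H\|\le1$, $\gamma\le1$, $\tau\le Cd$ and $t_{\rm mix}\ge d^3/8$, where $C$ is an absolute constant.*

Call $T$ *recurrent* if $x=x^*$ and $L(x)\ge0$ imply $L(x)=0$. Equivalently, no nonzero $y\ge0$ has a bounded potential $\int_0^\infty T_t(y)\,dt$. This is the usual notion [13], and it includes null recurrence. Call $T$ *irreducible* if no projection $p\neq0,1$ satisfies $T_t(p)\ge p$ for all $t$.

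**Theorem D.**

1. *Let $M$ be arbitrary and let $T$ have a faithful normal invariant state. Then $\delta_K$ commutes with $L$, and there is a normal conditional expectation $E$ onto $\mathcal N$, commuting with $T$ and $\delta_K$, such that*
$$\|\omega_t-\omega\circ E\circ e^{t\delta_K}\|\to0\qquad(\omega\in M_*).$$
*In particular $M=\mathcal N\oplus\ker E$, and $T_t(x)\to0$ weak\* for $x\in\ker E$.*
2. *If $T$ is recurrent and irreducible, then $\|\varphi_t-\psi_t\|\to0$ for all normal states $\varphi,\psi$.*
3. *If $M=B(\mathsf h)$, $T$ is recurrent and $\mathcal N$ is atomic, then $\lim_{t\to\infty}\|\omega_t\|=\|\omega|_{\mathcal N}\|$ for every $\omega\in M_*$.*

For atomic $M$, part 1 is essentially contained in [7, 10, 18]. Part 2 is a quantum form of Orey's theorem [16]. Part 3 says that the information which survives is exactly the information stored in $\mathcal N$. It replaces the invariant state assumed in [10] by recurrence.

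### Method

We represent observables at different times by vectors in a single Hilbert space. The velocity of the state at time $s$ is then, up to a small error, the commutator with an average of the *past* values of $H$. An average of the *future* values of $H$ acts like an observable at time $s$. It therefore suffices to compare past and future averages.

The Hilbert space is a version of the Sz.-Nagy dilation. The comparison in Theorem B uses a truncated Hilbert transform, as in Cotlar's ergodic theorem. The special case of Proposition 3 with scalar $k$ and constant weight is closely related to the speed limits based on quantum dynamical activity [14].

## 2. The basic inequality

Fix a normal state $\omega$.

**Lemma 1.** *If $x=x^*$ and $\|x\|\le1$, then $\int_0^s|\omega_r(DT_{s-r}x)|^2\,dr\le\gamma$ for every $s>0$.*

*Proof.* Write $\Psi(y)=V^*\pi(y)V$ in Stinespring form, so that $\|V\|^2=\gamma$. Put $\partial y=\pi(y)V-Vy$. For $y=y^*$, direct expansion gives
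$$\Gamma(y):=L(y^2)-L(y)y-yL(y)=(\partial y)^*\partial y\ge0.\tag{2}$$
The element $V^*\partial y=\Psi(y)-\Psi(1)y$ lies in $M$ and has real part $D(y)$. Hence every state $\varphi$ satisfies
$$|\varphi(Dy)|^2\le\varphi\big((\partial y)^*VV^*\partial y\big)\le\gamma\,\varphi(\Gamma(y)).$$
With $x_r=T_{s-r}x$ we have $\frac d{dr}\omega_r(x_r^2)=\omega_r(\Gamma(x_r))$. The integral is therefore at most $\gamma\big(\omega_s(x^2)-\omega((T_sx)^2)\big)\le\gamma$. ∎

Inner products are antilinear in the first variable.

**Lemma 2.** *There are a Hilbert space $\mathcal H$ and linear maps $M\ni x\mapsto x(r)\in\mathcal H$, $r\ge0$, whose ranges span a dense subspace, such that*
$$\langle x(r),y(s)\rangle=\omega_r\big(x^*T_{s-r}(y)\big)\qquad(r\le s).\tag{3}$$

*Proof.* Formula (3) and Hermitian symmetry define a Hermitian form on the algebraic direct sum $\bigoplus_{r\ge0}M$. It suffices to show that the form is positive.

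Take $r_1<\dots<r_n$ and $x_1,\dots,x_n\in M$. Put
$$w_j=\sum_{l>j}T_{r_l-r_j}(x_l),\qquad z_j=x_j+w_j.$$
The value of the form on $\sum_jx_j(r_j)$ is
$$\sum_j\omega_{r_j}(x_j^*x_j+x_j^*w_j+w_j^*x_j)=\sum_j\omega_{r_j}(z_j^*z_j-w_j^*w_j).$$
We have $w_n=0$, and $w_j=T_{r_{j+1}-r_j}(z_{j+1})$ for $j<n$. The Schwarz inequality gives $\omega_{r_j}(w_j^*w_j)\le\omega_{r_{j+1}}(z_{j+1}^*z_{j+1})$. So the sum is at least $\omega_{r_1}(z_1^*z_1)\ge0$. ∎

By (3), the map $r\mapsto x(r)$ is continuous and $\|x(r)\|^2=\omega_r(x^*x)$. Let $Q_s$ be the orthogonal projection onto the closure of $\{x(s):x\in M\}$. Then (3) also gives
$$Q_s\,y(s+u)=(T_uy)(s)\qquad(u\ge0).\tag{4}$$

**Proposition 3.** *Let $k=k^*\in M$, and let $m\in L^2[0,s]$ be a probability density. Then*
$$\|\omega_s\circ(L-\delta_k)\|\le2\,\Big\|Q_s\Big(k(s)-\int_0^sm(r)H(r)\,dr\Big)\Big\|+\sqrt\gamma\,\|m\|_2 .$$

*Proof.* The functional is Hermitian, so it suffices to test it on $x=x^*$ with $\|x\|\le1$. Let $x_r=T_{s-r}x$. For $a=a^*$ and $r\le s$, formula (3) gives
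$$\omega_r(i[a,x_r])=-2\operatorname{Im}\langle a(r),x(s)\rangle .$$
Since $L$ commutes with the semigroup, for every $r\in[0,s]$ we have
$$\omega_s(Lx)=\omega_r(Lx_r)=-2\operatorname{Im}\langle H(r),x(s)\rangle+\omega_r(Dx_r).$$
Integrate against $m$ and subtract $\omega_s(\delta_kx)=-2\operatorname{Im}\langle k(s),x(s)\rangle$. This gives
$$\omega_s\big((L-\delta_k)x\big)=2\operatorname{Im}\Big\langle k(s)-\int_0^s m(r)H(r)\,dr,\ x(s)\Big\rangle+\int_0^sm(r)\,\omega_r(Dx_r)\,dr .$$
In the first term, $x(s)=Q_sx(s)$ has norm at most $1$. The second term has modulus at most $\sqrt\gamma\|m\|_2$, by Cauchy–Schwarz and Lemma 1. ∎

Taking $k=0$ and $m=1/s$, we obtain
$$H=0\quad\Longrightarrow\quad\|T_sL\|\le\sqrt{\gamma/s}.\tag{5}$$
This covers every commutative $M$, where the estimate is classical.

## 3. Proofs of Theorems A and B(1)

### Proof of Theorem A

Choose a net $t_\alpha\to\infty$ with $A_{t_\alpha}(H)\to K$ weak\*. Clearly $K=K^*$ and $\|K\|\le\|H\|$. The map $L$ is weak\* continuous and $LA_t(H)=(T_tH-H)/t\to0$, so $L(K)=0$.

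By linearity it suffices to prove (1) for a normal state $\omega$. Since $K$ is fixed by $T$, formula (3) gives
$$\|K(s)-K(r)\|^2=\omega_s(K^2)-\omega_r(K^2)\qquad(r\le s).\tag{6}$$
Thus $\omega_s(K^2)$ is nondecreasing and bounded, and $K(s)$ converges in norm to some $\kappa\in\mathcal H$. By (3),
$$\langle y(s),\kappa\rangle=\omega_s(y^*K)\qquad(y\in M,\ s\ge0).$$

Let $h_t=\frac1t\int_0^tH(r)\,dr\in\mathcal H$. For fixed $y$ and $s$, formula (3) gives
$$\langle y(s),h_t\rangle=\omega_s\big(y^*A_t(H)\big)+O(1/t).$$
The vectors $h_t$ are bounded and the vectors $y(s)$ span a dense subspace. Hence $h_{t_\alpha}\to\kappa$ weakly.

Let $\varepsilon>0$. By Mazur's theorem, some finite convex combination of vectors $h_t$ with $t\ge\varepsilon^{-2}$ lies within $\varepsilon$ of $\kappa$. This combination equals $\int m(r)H(r)\,dr$, where $m$ is the same convex combination of the densities $t^{-1}1_{[0,t]}$. So $m$ has compact support and $\|m\|_2\le\varepsilon$.

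For all large $s$ we may apply Proposition 3 with this $m$ and $k=K$. Since $K(s)\to\kappa$,
$$\limsup_{s\to\infty}\|\omega_s\circ(L-\delta_K)\|\le(2+\sqrt\gamma)\,\varepsilon .$$
This proves (1). The next assertion follows from Duhamel's formula
$$\omega_{t+u}-\omega_t\circ e^{u\delta_K}=\int_0^u\omega_{t+v}\circ(L-\delta_K)\circ e^{(u-v)\delta_K}\,dv .$$

Finally, $\mathcal N$ is norm closed and $T$-invariant, so it is invariant under $L$ and $e^{-tL}$. Hence $T_t$ restricts to a $*$-automorphism of $\mathcal N$. Given $x\in\mathcal N$, put $y_t=e^{-tL}x\in\mathcal N$. Then $\|y_t\|=\|x\|$, $T_t(Ky_t)=Kx$ and $T_t(y_tK)=xK$. For every $\omega\in M_*$, (1) now gives
$$\omega\big((L-\delta_K)x\big)=\omega_t\big((L-\delta_K)y_t\big)\longrightarrow0 .$$
Therefore $L(x)=\delta_K(x)$. ∎

### Proof of Theorem B(1)

For $s\in[t,2t]$ let
$$m(r)=\frac{1_{[s-t,\,s-1]}(r)}{(s-r)\log t},\qquad Z(s)=\int_1^t\big(H(s+u)-H(s-u)\big)\frac{du}u .$$
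Then $m$ is a probability density on $[0,s]$ with $\|m\|_2\le1/\log t$. By (4),
$$Q_s\Big(K_t(s)-\int_0^s m(r)H(r)\,dr\Big)=\frac{Q_sZ(s)}{\log t}.$$
Proposition 3 therefore gives
$$\|\omega_s\circ(L-\delta_{K_t})\|\le\frac{2\|Z(s)\|+\sqrt\gamma}{\log t}.\tag{7}$$

On $[t,2t]$, the function $Z$ is the image of $1_{[0,3t]}(r)H(r)\in L^2(\mathbb R;\mathcal H)$ under the convolution operator with Fourier multiplier
$$\nu\mapsto2i\int_1^t\frac{\sin\nu u}{u}\,du .$$
This multiplier has modulus at most $4$, because $0\le\int_0^y\frac{\sin u}u\,du<2$ for all $y\ge0$. By Plancherel's theorem,
$$\int_t^{2t}\|Z(s)\|^2\,ds\le16\int_0^{3t}\omega_r(H^2)\,dr=48\,t\,\Delta^2 .$$
Average (7) over $[t,2t]$, apply Cauchy–Schwarz, and use $2\sqrt{48}<14$. ∎

## 4. Mixing and decoherence

**Lemma 4.** *Let $S_t=e^{tG}$ be a uniformly continuous QMS such that $\|\eta\circ S_tG\|\to0$ for all $\eta\in M_*$. Then $\lim_t\|\omega\circ S_t\|=\|\omega|_{\ker G}\|$ for all $\omega\in M_*$.*

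*Proof.* Clearly $\|\omega\circ S_t\|\ge\|\omega|_{\ker G}\|$. By hypothesis, $\limsup_t\|\omega\circ S_t\|\le\|\omega-\eta\circ G\|$ for every $\eta\in M_*$. The annihilator of $\{\eta\circ G:\eta\in M_*\}$ in $M$ is $\ker G$. By Hahn–Banach, the infimum over $\eta$ is therefore $\|\omega|_{\ker G}\|$. ∎

**Lemma 5.** *Let $P$ be a positive unital idempotent with $T_tP=PT_t=P$, and put $B_t=\int_0^t(T_s-P)\,ds$. If $\|A_{t_0}-P\|\le\frac12$, then $\|B_t\|\le2t_0$ for all $t$.*

*Proof.* The map $B_t-B_tT_u=\int_0^t(T_s-T_{s+u})\,ds$ has norm at most $2u$. Averaging over $u\in[0,t_0]$ gives $\|B_t-B_tA_{t_0}\|\le t_0$. Since $B_tP=0$, we also have $\|B_tA_{t_0}\|\le\frac12\|B_t\|$. ∎

### Proof of Theorem C(1)

If $\ker L=\mathbb C1$, then $K$ is a scalar. By Theorem A, Lemma 4 applies with $G=L$, and gives $\|\omega_t\|\to|\omega(1)|$. Take $\omega=\varphi-\psi$.

Conversely, suppose $\|\varphi_t-\psi_t\|\to0$ for all normal states. Then all normal states agree on each fixed point, so each fixed point is a scalar. ∎

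### Proof of Theorem C(2)

The limit $P$ is a positive unital idempotent with $T_tP=PT_t=P$. By Lemma 5, $\tau=\sup_t\|B_t\|$ is finite.

Fix a normal state $\omega$ and put $Y=H-K$. Then $\|Y\|\le2\|H\|$ and $\int_0^vT_u(Y)\,du=B_v(H)$. By (3),
$$\Big\|\frac1t\int_0^tY(r)\,dr\Big\|^2=\frac2{t^2}\operatorname{Re}\int_0^t\omega_r\big(Y\,B_{t-r}(H)\big)\,dr\le\frac{4\tau\|H\|^2}t.\tag{8}$$
By (6), $\omega_r(K^2)$ is nondecreasing, and its limit is its Cesàro limit $\omega(P(K^2))$. So for $r\le t$,
$$\|K(t)-K(r)\|^2\le\omega\big((P-A_r)(K^2)\big)\le\tau\|H\|^2/r .$$
Taking square roots and integrating gives
$$\Big\|K(t)-\frac1t\int_0^tK(r)\,dr\Big\|\le2\|H\|\sqrt{\tau/t}.\tag{9}$$
Proposition 3 with $m=1/t$, together with (8) and (9), proves the first estimate.

Now suppose $\ker L=\mathbb C1$. Then $K$ is a scalar and the left side of (9) vanishes, so
$$\|LT_t\|\le\frac{4\|H\|\sqrt\tau+\sqrt\gamma}{\sqrt t}.$$
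We have $T_{s+t}-T_t=B_sLT_t$. Taking the Cesàro limit in $s$ gives $\|T_t-P\|\le\tau\|LT_t\|$. Therefore
$$t_{\rm mix}\le4\tau^2\big(4\|H\|\sqrt\tau+\sqrt\gamma\big)^2\le128\|H\|^2\tau^3+8\gamma\tau^2 .$$

The function $t\mapsto\|T_t-P\|$ is nonincreasing, submultiplicative and bounded by $2$. Hence
$$\tau\le\int_0^\infty\|T_t-P\|\,dt\le t_{\rm mix}\Big(2+\sum_{l\ge1}2^{-l}\Big)=3\,t_{\rm mix}.\qquad∎$$

### Proof of Theorem D

We use three elementary facts about a uniformly continuous QMS $S_t=e^{tG}$.

**(a)** If $S$ has a faithful normal invariant state $\varphi$, then $S$ is recurrent, because $\varphi\circ G=0$.

**(b)** If $S$ is recurrent, then $\ker G$ is a von Neumann subalgebra of $\mathcal N(S)$ (compare [13]). Indeed, let $x=x^*\in\ker G$. By (2), $G(x^2)\ge0$, so $G(x^2)=0$. Thus $S_t(x^2)=S_t(x)^2$ and $x\in\mathcal N(S)$. It follows that products of fixed points are fixed.

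**(c)** Let $k=k^*\in\ker G\cap\mathcal N(S)$. Then $S_t(kx)=kS_t(x)$ and $S_t(xk)=S_t(x)k$, so $\delta_k$ commutes with $G$. The QMSs $e^{t(G\pm\delta_k)}=e^{\pm t\delta_k}S_t$ differ from $S$ by automorphisms, so they have the same decoherence-free subalgebra as $S$.

*Part 1.* Let $\varphi$ be the invariant state. By (a), (b) and (c), $\delta_K$ commutes with $L$. Put $G=L-\delta_K$ and $S_t=e^{tG}$. Then $\mathcal N(S)=\mathcal N$.

Applying (1) to $\varphi$ gives $\varphi\circ G=0$. So $S$ is recurrent and $\ker G\subseteq\mathcal N$. The reverse inclusion is the last assertion of Theorem A. Hence $\ker G=\mathcal N$.

We now use the mean ergodic theorem [12, Theorem 1.1]: for a QMS with a faithful normal invariant state, the Cesàro means converge pointwise weak\* to a normal conditional expectation onto the fixed points. Applied to $S$, it gives a normal conditional expectation $E$ onto $\mathcal N$, which commutes with $T$ and $\delta_K$.

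By (1), $\|\eta\circ S_tG\|=\|\eta\circ T_tG\|\to0$ for every $\eta\in M_*$. Lemma 4, applied to $\omega-\omega\circ E$, gives $\|\omega\circ S_t-\omega\circ E\|\to0$. Composing with $e^{t\delta_K}$ proves part 1.

*Part 2.* By (b), $\ker L$ is a von Neumann algebra. By irreducibility it has no nontrivial projection. Apply Theorem C(1).

*Part 3.* We first recover the splitting of [10]. The restriction $L|_{\mathcal N}$ is a $*$-derivation, and derivations of von Neumann algebras are inner [17]. So $L=\delta_{K_0}$ on $\mathcal N$ for some $K_0=K_0^*\in\mathcal N$.

Put $L'=L-\delta_{K_0}$. The QMS $T'_t=e^{tL'}$ fixes $\mathcal N$ pointwise, so $L'$ is an $\mathcal N$-bimodule map. By (c), $T_t=T'_te^{t\delta_{K_0}}$ and $\mathcal N(T')=\mathcal N$.

Write $\mathsf h=\bigoplus_j\mathsf k_j\otimes\mathsf m_j$ and $\mathcal N=\bigoplus_jB(\mathsf k_j)\otimes1$, with minimal central projections $p_j$. Being a normal $\mathcal N$-bimodule map, $L'$ acts on $p_jB(\mathsf h)p_j$ as $\mathrm{id}\otimes L_j$ for a generator $L_j$ on $B(\mathsf m_j)$. Each $L_j$ is recurrent, because $L(1\otimes y)=1\otimes L_j(y)$ on the $j$th block.

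We claim that $G=L'-\delta_k$ is recurrent for every self-adjoint $k$ in the centre of $\mathcal N$. Let $x=x^*$ with $G(x)\ge0$. For every normal state $\eta$ on $B(\mathsf k_j)$,
$$L_j\big((\eta\otimes\mathrm{id})(p_jxp_j)\big)=(\eta\otimes\mathrm{id})\big(p_jG(x)p_j\big)\ge0 .$$
Both sides vanish by recurrence of $L_j$. Thus the positive operator $G(x)$ has zero diagonal blocks, so $G(x)=0$. This proves the claim.

Let $K'\in\ker L'$ be given by Theorem A for $T'$. By the claim with $k=0$, and by (b), we have $K'\in\mathcal N$. Also $\delta_{K'}=L'=0$ on $\mathcal N$, so $K'$ is central in $\mathcal N$.

Hence $G=L'-\delta_{K'}$ is recurrent and vanishes on $\mathcal N$. By (b) and (c), $\ker G=\mathcal N$. By (1) for $T'$, and by (c), Lemma 4 applies to $G$. Since $T_t=e^{tG}e^{t\delta_{K'}}e^{t\delta_{K_0}}$, we conclude that
$$\|\omega_t\|=\|\omega\circ e^{tG}\|\longrightarrow\|\omega|_{\mathcal N}\|.\qquad∎$$

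## 5. Optimality

Both examples are built from a $d$-level clock in a sine state, of the kind studied by Bužek, Derka and Massar [6]. On $\mathbb C^d$, $d\ge2$, let
$$J=\sum_{a=1}^d\Big(a-\frac{d+1}2\Big)|a\rangle\langle a|,\qquad v=\sum_{a=1}^{d-1}|a+1\rangle\langle a|,$$
$$\psi=\sqrt{\frac2{d+1}}\sum_{a=1}^d\sin\frac{\pi a}{d+1}\,|a\rangle,\qquad \xi=\sum_{a=1}^d|a\rangle .$$
Put $\psi_\theta=e^{-i\theta J}\psi$, $\xi_\theta=e^{-i\theta J}\xi$ and $c=\cos\frac\pi{d+1}$. The phase measurement is $\Pi(d\theta)=|\xi_\theta\rangle\langle\xi_\theta|\,d\theta/2\pi$ on $[0,2\pi]$.

We have $[J,v]=v$ and $(v+v^*)\psi=2c\psi$. Direct computation gives
$$\int\Pi(d\theta)=1,\qquad\int e^{i\theta}\,\Pi(d\theta)=v,\qquad\langle\psi_\theta,v\psi_\theta\rangle=ce^{i\theta},\qquad\langle\psi_\theta,J\psi_\theta\rangle=0.\tag{10}$$

### One clock: proof of Theorem C(3)

The clock runs freely, and at rate one it is read and set to the phase that was read. That is,
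$$L=\delta_J+\Phi-\mathrm{id},\qquad\Phi(x)=\int\langle\psi_\theta,x\psi_\theta\rangle\,\Pi(d\theta).$$
The unital completely positive map $\Phi$ commutes with the $2\pi$-periodic group $\beta_t=e^{t\delta_J}$. Hence $T_t=\beta_tR_t$, where $R_t=e^{t(\Phi-\mathrm{id})}$.

*Averaging is fast.* Let $\bar\beta$ be the mean of $\beta_t$ over a period, and put $P=\bar\beta\Phi$. Since $\bar\beta(|\xi_\theta\rangle\langle\xi_\theta|)=1$, the map $P$ takes values in $\mathbb C1$. It follows that $P\Phi=\Phi P=P$ and $T_tP=PT_t=P=P^2$, and that
$$\bar\beta R_s=e^{-s}\bar\beta+(1-e^{-s})P .$$
By (5), $\|R_{s+u}-R_s\|\le u/\sqrt s$. Therefore
$$\Big\|\frac1{2\pi}\int_s^{s+2\pi}T_u\,du-P\Big\|\le\min\Big\{2,\ \frac\pi{\sqrt s}+2e^{-s}\Big\}.$$
This bound does not depend on $d$. Averaging over consecutive periods gives $\|A_{t_0}-P\|\le\frac12$ for an absolute constant $t_0$. By Lemma 5, $A_t\to P$ in norm and $\tau\le2t_0$. In particular $\ker L=\mathbb C1$.

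*Mixing is slow.* By (10), $L(v)=(i-1+c)v$ and $P(v)=0$. Splitting $v$ into real and imaginary parts gives $e^{-(1-c)t}\le2\|T_t-P\|$. Take $t=l\,t_{\rm mix}$ and let $l\to\infty$. This yields
$$t_{\rm mix}\ge\frac{\log2}{1-c}\ge\frac{2\log2}{\pi^2}(d+1)^2\ge\frac{d^2}8 .$$

Replacing $L$ by $L/d$ makes $\|H\|\le1$ and $\gamma\le1$, and multiplies both $\tau$ and $t_{\rm mix}$ by $d$. ∎

### A cascade of clocks: proof of Theorem B(2)

Reading a clock disturbs it. We therefore use $n$ clocks, each read half as often as the previous one and used to reset all earlier ones. Cascades are used for a different purpose in atomic clock design [5].

*The semigroup.* Let $n=\lceil\log_2t\rceil$ and $d=\lceil\sqrt n\rceil$, with $t$ large enough that $d\ge2$. The Hilbert space is $\mathbb C^2\otimes(\mathbb C^d)^{\otimes n}$. The first factor is a display, with $z=\mathrm{diag}(1,-1)$ and states $\sigma_\theta=\frac12(1+z\cos\theta)$. Write $J_j,v_j,\Pi_j$ for $J,v,\Pi$ acting on clock $j$.

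Let $\Phi_j$ be the channel that reads clock $j$, and then sets the display and clocks $1,\dots,j$ to the phase that was read. Explicitly, if $x$ acts on the display and clocks $1,\dots,j$, and $y$ acts on the other clocks, then
$$\Phi_j(x\otimes y)=\int\operatorname{tr}\Big[\big(\sigma_\theta\otimes|\psi_\theta\rangle\langle\psi_\theta|^{\otimes j}\big)x\Big]\;\Pi_j(d\theta)\otimes y .$$
Define
$$H=\sum_{j=1}^nJ_j,\qquad L=\delta_H+\sum_{j=1}^n2^{-j}(\Phi_j-\mathrm{id}),\qquad\rho_0=\sigma_0\otimes|\psi\rangle\langle\psi|^{\otimes n}.$$
Here $\gamma=\sum_j2^{-j}\in[\frac12,1)$.

*The energy.* Consider the compact convex hull of the states $\sigma\otimes\bigotimes_j|\psi_{\theta_j}\rangle\langle\psi_{\theta_j}|$ with $\sigma$ diagonal. It is preserved by the Hamiltonian flow and by the predual of each $\Phi_j$. By the Lie–Trotter formula it contains every $\rho_s$.

In each of these product states the $J_j$ are independent, centred and bounded by $d/2$. Hence
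$$[\rho_s,z]=0,\qquad\omega_s(H^2)\le nd^2/4\qquad(s\ge0).\tag{11}$$

*The clocks keep time.* By (10), $\Phi_j(v_l)=cv_j$ for $l\le j$, while $\Phi_j(v_l)=v_l$ for $l>j$. So the functions $f_l(s)=e^{-is}\omega_s(v_l)$ solve
$$f_l'=\sum_{j\ge l}2^{-j}(cf_j-f_l),\qquad f_l(0)=c .$$
In particular they are real.

We check that $g_l(s)=c^{1+3(n-l)}\exp(-2^{-n}s)$ is a subsolution. For $l<n$, drop the nonnegative terms with $j\ge l+2$ and use $c^{-2}\ge1+2(1-c)$:
$$\sum_{j\ge l}2^{-j}(cg_j-g_l)\ge2^{-l}g_l\Big(c-1+\tfrac12(c^{-2}-1)\Big)\ge0\ge g_l' .$$
For $l=n$ we have $2^{-n}(c-1)g_n\ge-2^{-n}g_n=g_n'$. The system has nonnegative off-diagonal coefficients and $g_l(0)\le f_l(0)$. Hence $f_l\ge g_l$.

Since $\cos u\ge e^{-u^2}$ on $[0,\pi/3]$ and $d^2\ge n$, we have $c^{3n}\ge e^{-3\pi^2}$. Also $2^{-n}s\le2$ for $s\le2t$. Therefore
$$F(s):=\sum_j2^{-j}f_j(s)\ge c_0:=\tfrac12e^{-3\pi^2-2}\qquad(0\le s\le2t).$$

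*The display oscillates.* By (10), $\Phi_j(z)=\frac12(v_j+v_j^*)$. So $w(s)=\omega_s(z)$ satisfies
$$w'(s)+\gamma w(s)=F(s)\cos s .$$
Let $I=[2\pi l,2\pi(l+1)]\subseteq[0,2t]$, with $l$ an integer. Multiply the equation by $\cos s$ and integrate by parts over $I$:
$$\pi c_0\le\int_IF(s)\cos^2s\,ds=\int_Iw'(s)(\cos s-\gamma\sin s)\,ds\le2\int_I|w'(s)|\,ds .$$
Thus the mean of $|w'|$ over each such period is at least $c_0/4$.

*Rescaling.* Replace $L$ by $L/\Lambda$, where $\Lambda=d\sqrt n\in[n,2n]$. By (11), the new semigroup has $\Delta\le1$ and $\gamma\le1$, and its states commute with $z$. The expectation of $z$ at time $s$ is now $w(s/\Lambda)$.

For large $t$, whole periods cover at least half of $[t/\Lambda,2t/\Lambda]$. Hence
$$\frac1t\int_t^{2t}\Big|\frac d{ds}w(s/\Lambda)\Big|\,ds\ge\frac{c_0}{8\Lambda}\ge\frac{c_1}{\log t}$$
for an absolute constant $c_1>0$. ∎

## 6. Limits of the results

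**Uniform continuity cannot be dropped.** On $\ell^2(\mathbb Z)$ let $H|a\rangle=a|a\rangle$, let $u|a\rangle=|a+1\rangle$, and let $D(x)=u^*xu-x$. The map $D$ commutes with the Hamiltonian flow, so $T_t=\mathrm{Ad}(e^{itH})\,e^{tD}$ is a weak\* continuous QMS. By (5), $\|T_tD\|\to0$.

A fixed point therefore commutes with $u$, and then with every $e^{itH}$, so it is a scalar. But $T_t(u)=e^{it}u$, so Theorem C(1) fails.

The conclusion (1) also fails for every bounded $K$. Indeed $[K,u]=D(uK)$, so $\omega_t([K,u])\to0$, whereas $|\frac d{dt}\omega_t(u)|=|\omega(u)|$ for all $t$.

**Two questions remain open here.**

1. Theorem B is sharp in terms of the root mean square energy $\Delta$. Under the stronger normalisation $\|H\|\le1$, the cascade with $\Lambda=nd$ gives a lower bound of order $(\log t)^{-3/2}$. So no power rate is possible there either, but the optimal exponent of the logarithm is only located in $[1,\frac32]$.
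2. We do not know whether Theorem D(3) holds on $B(\mathsf h)$ without atomicity of $\mathcal N$.
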